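\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cM}{\mathcal M}
\newcommand{\cE}{\mathcal E}
\newcommand{\sL}{\mathscr L}
\newcommand{\eps}{\varepsilon}

\title[Moments of the maximum of character sums]{The best constant in the moments of the maximum of character sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every real $k\ge1$ we identify the best asymptotic constant in the Montgomery--Vaughan bound for the $2k$-th moment of maximal character sums, and show that prime moduli are extremal. This comes from an asymptotic formula which holds for every modulus, includes the imprimitive characters, and is uniform in $k$. As an application we obtain sharp double exponential tails for composite moduli.
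\end{abstract}

\maketitle

\section{Introduction}

For a nonprincipal Dirichlet character $\chi\pmod q$, let
\[
S_\chi(x)=\sum_{n\le x}\chi(n),\qquad M(\chi)=\max_x|S_\chi(x)|.
\]
The P\'olya--Vinogradov inequality gives $M(\chi)\ll\sqrt q\log q$. For most characters the logarithm is not needed, since Montgomery and Vaughan \cite{MV79} proved that
\[
\cM_q(k):=\frac1{\phi(q)}\sum_{\chi\ne\chi_0}\Big(\frac{M(\chi)}{\sqrt q}\Big)^{2k}\ll_k1 .
\]
Bober and Goldmakher \cite{BG} made the dependence on $k$ explicit. Their main theorem states that
\begin{equation}\label{eq:BG}
\limsup_{q\to\infty}\cM_q(k)\le\exp\big(4k\log\log k+k\log\log\log k+O(k)\big),
\end{equation}
and they showed that the left side is at least $\exp(2k\log\log k+O(k))$. They deduced bounds for $F(\alpha)=\liminf_{q\to\infty}F_q(\alpha)$, where $F_q(\alpha)$ is the proportion of nonprincipal $\chi\pmod q$ with $M(\chi)\le\alpha\sqrt q$.

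Much more is now known for prime $q$. Bober, Goldmakher, Granville and Koukoulopoulos \cite{BGGK} found the limiting distribution of $M(\chi)/\sqrt q$ and determined $\log(1-F_q(\alpha))$ up to a constant factor. Recently Dong, Wang, Zhang and Zhao \cite{DWWZ} determined it asymptotically. For general $q$, the only advance on \eqref{eq:BG} that we know of is a remark of Lamzouri \cite[\S1]{La} that his method extends the upper bound of \cite{BGGK} to all moduli. That bound does not have the sharp constant.

We find the exact value of the left side of \eqref{eq:BG}. Let $X$ be the random completely multiplicative function on the nonzero integers for which $X(-1)$ is uniform on $\{\pm1\}$, each $X(p)$ is uniform on the unit circle, and all these values are independent. Following \cite{BGGK}, put
\[
G_f(t)=\frac1{2\pi}\sum_{n\ne0}\frac{f(n)}n\big(1-e(-nt)\big),\qquad C(k)=\E\max_t|G_X(t)|^{2k}.
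\]
(Convergence is treated in Section \ref{sec:primes}.) With $I_0$ the modified Bessel function, let
\[
A=\int_0^2\frac{\log I_0(t)}{t^2}\,dt+\int_2^\infty\frac{\log I_0(t)-t}{t^2}\,dt .
\]

\begin{theorem}\label{thm:main}
For every real $k\ge1$,
\[
\limsup_{q\to\infty}\cM_q(k)=C(k),
\]
and $\cM_q(k)\to C(k)$ along a sequence of moduli $q\to\infty$ if and only if $\phi(q)/q\to1$. As $k\to\infty$,
\[
C(k)=\Big(\frac{e^\gamma(\log k+A)+\log2+o(1)}\pi\Big)^{2k}.
\]
\end{theorem}

Behind this is an asymptotic formula for each modulus. For $m\mid q$, let $r=r(m)$ be the product of the primes that divide $q$ but not $m$. Let $X_m(n)=X(n)1_{(n,m)=1}$, and let $\phi^*(m)$ be the number of primitive characters modulo $m$. Define
\[
H_m(t)=\sqrt{\frac mq}\sum_{d\mid r}\mu(d)X(d)G_{X_m}(dt),\qquad
C_q(k)=\sum_{m\mid q}\frac{\phi^*(m)}{\phi(q)}\,\E\max_t|H_m(t)|^{2k}.
\]
In particular $C_1(k)=C(k)$.

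\begin{theorem}\label{thm:asymp}
We have $C_q(k)\le C(k)$ for all $q$ and all $k\ge1$. There is an absolute constant $c>0$ and, for every large $q$, a set $\cE_q\ni\chi_0$ of at most $q^{-1/4}\phi(q)$ characters, such that
\begin{equation}\label{eq:asymp}
\bigg(\frac1{\phi(q)}\sum_{\chi\notin\cE_q}\Big(\frac{M(\chi)}{\sqrt q}\Big)^{2k}\bigg)^{1/2k}
=C_q(k)^{1/2k}+O\bigg(\Big(\frac k{\log q}\Big)^{1/8}\bigg)
\end{equation}
uniformly for $1\le k\le c\log q$. If $k\le\log q/(10\log\log q)$, the left side may be replaced by $\cM_q(k)^{1/2k}$.
\end{theorem}

Next we evaluate these constants. For $q>1$ let $\ell$ be the least prime factor of $q$, and let $q_1$ be the product of the other primes dividing $q$. Put
\[
\kappa(q)=\frac{\phi(q_1)}{q_1},\qquad
\beta(q)=\max_{1\le a<\ell}\sum_{d\mid q_1}\frac{\mu(d)}d\Big(\log\Big|2\sin\frac{\pi ad}\ell\Big|-\frac{\log\ell}{\ell-1}\Big),
\]
and set $\kappa(1)=1$, $\beta(1)=\log2$. For example, $\beta(q)=0$ when $\ell\le3$. We also write
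\[
L_q(y)=\prod_{p\le y,\ p\nmid q}\Big(1-\frac1p\Big)^{-1},\qquad E(q)=\sum_{d\mid q}\frac{\mu^2(d)\log2d}d .
\]
The function $E(q)$ is bounded on average.

\begin{theorem}\label{thm:size}
The following hold, with absolute implied constants.
\begin{enumerate}
\item[(a)] For $q\ge2$ and $k\ge1$, we have $C_q(k)=\frac{\phi(q)}qL_q(k)^{2k}e^{O(k)}$.
\item[(b)] If also $q\not\equiv2\pmod4$, then $\pi C_q(k)^{1/2k}=e^\gamma\kappa(q)\log k+O(E(q))$.
\item[(c)] If $h\ge1$ is fixed and $h\not\equiv2\pmod4$, then as $k\to\infty$,
\[
\pi C_h(k)^{1/2k}=e^\gamma\kappa(h)(\log k+A)+\beta(h)+o(1).
\]
\item[(d)] If $4\mid q$ and $k\ge2$ is an integer, then
\[
C_q(k)=e^{O(\log^2k)}\,\frac{\phi(q)}q\Big(\frac2\pi\Big)^{2k}\sum_{(n,q)=1}\frac{d_k(n)^2}{n^2}.
\]
\end{enumerate}
\end{theorem}

These estimates give the sharp rate of decay of the distribution. For $h$ as in (c), set
\[
\tau_h=\frac{\pi\alpha-\beta(h)}{e^\gamma\kappa(h)},\qquad J_h(\alpha)=\frac{2e^{\tau_h-A-1}}{\tau_h}.
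\]

\begin{theorem}\label{thm:tail}
Let $\alpha\to\infty$. For arbitrary moduli with $\log\log q-\tau_1\to\infty$,
\[
1-F_q(\alpha)\le\exp\big(-(1+o(1))J_1(\alpha)\big).
\]
If $q=hp$ with $h\not\equiv2\pmod 4$ fixed and $p$ prime, and $\log\log q-\tau_h\to\infty$, then
\[
1-F_q(\alpha)=\exp\big(-(1+o(1))J_h(\alpha)\big).
\]
In particular, $-\log(1-F(\alpha))\sim J_1(\alpha)$.
\end{theorem}

\begin{remark}
The case of prime $q$ in Theorem \ref{thm:tail} is due to Dong, Wang, Zhang and Zhao \cite[Theorem 1]{DWWZ}. The expansion of $C(k)$ in Theorem \ref{thm:main} is essentially their result stated for moments. What is new here is the extremality of primes for each $k$, the uniform formula \eqref{eq:asymp}, and the results for composite moduli.
\end{remark}

All of the above is unconditional. The hypothesis of the next statement has been announced as a theorem in the preprint \cite{OAI}, and we use it nowhere else.

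\begin{corollary}\label{cor:QRH}
Suppose that no Dirichlet $L$-function vanishes in $\operatorname{Re}s>7/8$. Then for some absolute $c>0$ and all large $q$,
\[
\cM_q(k)^{1/2k}\le C(k)^{1/2k}+O\big((k/\log q)^{1/8}\big)\qquad(1\le k\le c\log q),
\]
and $\cM_q(k)^{1/2k}\ll\log2k$ for all $k\ge1$. Moreover, \eqref{eq:asymp} holds with $\cM_q(k)^{1/2k}$ on the left for $k\le c\log q/\log(3q/\phi(q))$.
\end{corollary}

The proofs rest on two convexity arguments: Lemma \ref{lem:one} compares different conductors, and Lemma \ref{lem:transfer} compares characters with $X$. Several other ingredients are borrowed. The reduction to smooth numbers goes back to \cite{MV77,GS07,BGGK}. We carry it out with Ramar\'e's identity, as used in \cite{MR}, and with moments adapted to each dyadic range, as in \cite{La}. Products of Fej\'er kernels appear in the Bohr--Jessen proof of Kronecker's theorem. The device in Lemma \ref{lem:major} of freezing the small primes and majorizing the remaining coefficients is also used in \cite{DWWZ}.

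\section{A primer: the effect of a single prime}

Passing from a primitive character to one with an extra prime $p$ in its modulus may double $M(\chi)$, while the normalization gains only $\sqrt p$. For $p=2$ or $3$ this is a loss. We show that the loss does not occur on average.

Fix $k\ge1$. For a continuous $1$-periodic function $\Gamma$ depending on $X$, write
\[
\|\Gamma\|=\big(\E\max_t|\Gamma(t)|^{2k}\big)^{1/2k},\qquad (T_p\Gamma)(t)=\frac{X(p)}p\Gamma(pt).
\]
We reserve $\|\cdot\|_\infty$ for the maximum over $t$, and $\|\cdot\|_{2k}$ for the norm of a scalar random variable. The operators $T_p$ commute, $\|T_p\Gamma\|=\|\Gamma\|/p$, and
\begin{equation}\label{eq:ops}
H_m=\sqrt{\frac mq}\,\prod_{p\mid m}(1-T_p)\prod_{p\mid r}(1-pT_p)\,G_X .
\end{equation}

\begin{lemma}\label{lem:one}
Suppose that $\|\Gamma\|<\infty$ and that $\Gamma_0=(1-T_p)\Gamma$ does not depend on $X(p)$. Then
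\begin{gather}
(1-1/p)\|\Gamma\|\le\|\Gamma_0\|\le\|\Gamma\|,\label{eq:o1}\\
\|\Gamma_0\|\le\|(1-pT_p)\Gamma\|\le2\|\Gamma_0\|,\label{eq:o2}\\
\|(1-pT_p)\Gamma\|\le\theta_p\|\Gamma\|,\qquad\text{where }\theta_p=2-\frac3{2p}+\frac1{2p^2}.\label{eq:o3}
\end{gather}
\end{lemma}

\begin{proof}
We have
\[
\Gamma=\sum_{j\ge0}T_p^j\Gamma_0,\qquad(1-pT_p)\Gamma=\Gamma_0-(p-1)\sum_{j\ge1}T_p^j\Gamma_0 .
\]
The triangle inequality gives the first bound in \eqref{eq:o1} and the second in \eqref{eq:o2}. Replacing $X(p)$ by $e(u)X(p)$ preserves norms and multiplies $T_p^j\Gamma_0$ by $e(ju)$. Averaging over $u\in[0,1]$ gives the other two bounds.

Now average the rotations of $\Gamma$ against the probability density $1-\cos2\pi u$ instead. This shows that $\Gamma_1=(1-\frac12T_p)(1-T_p)\Gamma$ satisfies $\|\Gamma_1\|\le\|\Gamma\|$. Since
\[
(1-pT_p)\Gamma=\Gamma_1-\big(p-\tfrac32\big)T_p\Gamma-\tfrac12T_p^2\Gamma,
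\]
we obtain \eqref{eq:o3}.
\end{proof}

The point is that $\theta_2=11/8<\sqrt2$ and $\theta_3=14/9<\sqrt3$. The hypothesis of the lemma holds for $G_X$, and it is preserved by the operators attached to other primes. So we may apply the lemma to \eqref{eq:ops} one prime at a time.

\begin{proposition}\label{prop:extremal}
With $\rho=\phi^*(q)/\phi(q)$, we have
\[
\rho\Big(\frac{\phi(q)}q\Big)^{2k}C(k)\le C_q(k)\le\Big(\rho+(1-\rho)\Big(\frac{121}{128}\Big)^k\Big)C(k).
\]
If $p\nmid h$ is prime, then $C_{hp}(k)^{1/2k}=(1+O(1/p))\,C_h(k)^{1/2k}$.
\end{proposition}

\begin{proof}
By \eqref{eq:o1}, $\frac{\phi(q)}q\|G_X\|\le\|H_q\|\le\|G_X\|$. If $m<q$, then \eqref{eq:o1} and \eqref{eq:o3} give
\[
\|H_m\|\le\|G_X\|\prod_{p\mid q/m}\frac{\theta_p}{\sqrt p}\le\frac{11}{8\sqrt2}\|G_X\| .
\]
This proves the first assertion. In passing from $h$ to $hp$, each $H_m$ is replaced by $(1-T_p)H_m$ with relative weight $(p-2)/(p-1)$, and by $p^{-1/2}(1-pT_p)H_m$ with relative weight $1/(p-1)$. The same two inequalities give the second assertion.
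\end{proof}

Call $m\mid q$ \emph{admissible} if $\phi^*(m)\ne0$, that is, if $m\not\equiv2\pmod4$. Then $\phi^*(m)\asymp\phi(m)^2/m$, so with $s=q/m$,
\begin{equation}\label{eq:weights}
\frac1s\,\frac{\phi(q)}q\ll\frac{\phi^*(m)}{\phi(q)}\ll\frac s{\phi(s)^2}\,\frac{\phi(q)}q .
\end{equation}

\begin{proposition}\label{prop:largest}
Let $N_q$ be the maximum of $\|H_m\|$ over admissible $m$. Then $N_q\asymp\|H_q\|$ and $C_q(k)\asymp\frac{\phi(q)}qN_q^{2k}$, with absolute constants. If $q\not\equiv2\pmod4$, the maximum is attained at $m=q$, or else $3\,\|\,q$ and it is attained at $m=q/3$.
\end{proposition}

\begin{proof}
Let $p^a\,\|\,q$ and $m'=\operatorname{lcm}(m,p^a)$. If $p\mid m$, then $H_m=\sqrt{m/m'}\,H_{m'}$. Otherwise \eqref{eq:o2} gives
\[
p^{-a/2}\|H_{m'}\|\le\|H_m\|\le2p^{-a/2}\|H_{m'}\|.
\]
Since $2p^{-a/2}\le1$ for $p^a\ge4$, the last assertion follows. We also get
\[
\|H_m\|\le2^{\omega(r)}\sqrt{m/q}\,\|H_q\|\ll(m/q)^{1/3}\|H_q\|.
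\]
Taking $m=q$, or $m=q/2$ if $q\equiv2\pmod4$, shows that $N_q\ge\|H_q\|/\sqrt2$. Hence $N_q\asymp\|H_q\|$, the maximum occurs with $q/m\ll1$, and $\|H_m\|^{2k}\ll(m/q)^{2/3}N_q^{2k}$ for admissible $m$. Now sum over $m$ using \eqref{eq:weights}.
\end{proof}

\section{A prime sum estimate}\label{sec:primes}

Let $f$ be completely multiplicative, with $|f|\le1$ and $f(-1)=\pm1$. We write $G_{f,y}$ for the series $G_f$ restricted to $y$-smooth $n$, which converges absolutely. Pairing $n$ with $-n$ gives
\begin{equation}\label{eq:parity}
\pi G_{f,y}(t)=\sum_{\substack{n\ge1\\ n\ y\text{-smooth}}}\frac{f(n)}n\cdot
\begin{cases}1-\cos2\pi nt&\text{if }f(-1)=-1,\\ i\sin2\pi nt&\text{if }f(-1)=1.\end{cases}
\end{equation}
We shall use Rankin's bound
\begin{equation}\label{eq:rankin}
\sum_{n>x,\ n\ y\text{-smooth}}\frac1n\ll x^{-1/\log y}\log y\qquad(y\ge10).
\end{equation}
From now on $N\ge2$ runs over powers of $2$. The dependence of $G_{f,y}$ on $y$ is controlled by
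\[
V_N(f)=\max_t\Big|\sum_{N<p\le2N}\frac{f(p)e(pt)}p\Big|\ll\frac1{\log N}.
\]

\begin{lemma}\label{lem:ramare}
If $f(p)=0$ for $p\mid m$, and $2\le w\le y$ are powers of $2$, then
\[
\|G_{f,y}-G_{f,w}\|_\infty\ll\frac{L_m(w)}{\log w}\sum_{w\le N<y}\Big(V_N(f)+\frac1N\Big)\log N .
\]
\end{lemma}

\begin{proof}
Let $\omega_N(n)$ count the primes in $(N,2N]$ dividing $n$. Each $n$ occurring in $G_{f,2N}-G_{f,N}$ has $\omega_N(n)\ge1$ representations $n=pd$ with $p\in(N,2N]$. Also $\omega_N(pd)=\omega_N(d)+1$ unless $p\mid d$. So the difference equals
\[
\frac1{2\pi}\sum_{d\ 2N\text{-smooth}}\frac{f(d)}{d(\omega_N(d)+1)}\sum_{N<p\le2N}\frac{f(p)}p\big(1-e(-pdt)\big)+O\Big(\frac{L_m(2N)}N\Big).
\]
The inner sum has modulus at most $2V_N(f)$. By Mertens' theorem $L_m(2N)\ll L_m(w)\log N/\log w$, and the lemma follows.
\end{proof}

\begin{lemma}\label{lem:V}
There is an absolute constant $B$ such that, for integers $j\ge1$,
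\[
\E\,V_N(X_m)^{2j}\le N\Big(\frac{Bj}{N\log N}\Big)^j .
\]
The mean of $V_N(\chi)^{2j}$ over all $\chi\pmod q$ is at most $\lceil(2N)^j/q\rceil$ times this bound.
\end{lemma}

\begin{proof}
By Bernstein's inequality, $V_N$ is at most twice the maximum over $16N$ equally spaced values of $t$. At each of them, the $j$-th power of the prime sum has the form $\sum_{n\le(2N)^j}a_nf(n)$, where
\[
\sum|a_n|^2\le j!\Big(\sum_{N<p\le2N}p^{-2}\Big)^j .
\]
Now use orthogonality. For characters, also apply Cauchy--Schwarz within each residue class.
\end{proof}

Taking $j=\lceil k+\log N\rceil$, we see that $G_{X_m,y}$ converges uniformly almost surely, and in every norm $\|\cdot\|$, as $y\to\infty$ through powers of $2$. The limit is what we mean by $G_{X_m}$. For such $y$,
\begin{equation}\label{eq:conv}
\|G_{X_m}-G_{X_m,y}\|\ll\sqrt{(k+\log y)(\log y)/y}.
\end{equation}

Let $Y$ be the least power of $2$ exceeding $(\log q)^{70}$, and $Z$ the largest power of $2$ not exceeding $q^{3/5}$. Define $\cE_q$ to consist of $\chi_0$ and of those $\chi$ with
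\[
V_N(\chi)>(\log q)^{-3}\quad\text{for some }Y\le N<Z .
\]
Apply Lemma \ref{lem:V} with $j=\lceil\log q/\log N\rceil$. For large $q$, a given $N$ accounts for at most $2N(\log q)^{7j}\le2Nq^{1/10}(\log q)^7$ characters. Hence $|\cE_q|\ll q^{7/10}(\log q)^7$, and so $|\cE_q|\le q^{-1/4}\phi(q)$.

\section{An asymptotic formula for the moments of $M(\chi)$}

In this section $q$ is large and $1\le k\le c\log q$, with $c$ small. Let $w$ be the largest power of $2$ not exceeding $\sqrt{k\log q}$, and put
\[
\eps=\frac k{\log q},\qquad\sL=\log\log q,\qquad\Lambda=\frac{L_q(w)}{\log w}.
\]
We use freely that $\log w\asymp\sL$, that $1/\sL\ll\Lambda\ll1$, and that
\[
k/w\asymp\eps^{1/2},\qquad w^{-1/3}\log w\ll\eps^{1/8},\qquad 1/\log q\ll\Lambda\eps^{1/8}.
\]

We compare two ways of choosing a random pair $(m,f)$. In the \emph{arithmetic} case, $\chi\pmod q$ is chosen uniformly, $\chi^*\pmod m$ is the primitive character inducing it, and $f=\overline{\chi^*}$. In the \emph{model}, $m$ is chosen with probability $\phi^*(m)/\phi(q)$, independently of $X$, and $f=X_m$. The law of $m$ is the same in both cases. Let
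\[
H_{m,f,y}(t)=\sqrt{\frac mq}\sum_{d\mid r}\mu(d)f(d)G_{f,y}(dt),\qquad\Psi=\|H_{m,f,w}\|_\infty .
\]
Since $r\mid q/m$, we have
\begin{equation}\label{eq:trivial}
\Psi\ll2^{\omega(r)}\sqrt{m/q}\,L_m(w)\ll(m/q)^{1/3}L_q(w).
\end{equation}
The function $H_{m,f,w}$ is linear in the numbers $f(dn)$, where $d\mid r$ and $n$ is $w$-smooth and coprime to $m$. Suppose that each is changed by at most $\sum_p\operatorname{ord}_p(dn)\delta_p$. As $\sum_{n\ge1}\operatorname{ord}_p(n)/n\le L_m(w)/(p-1)$ for these $n$, the function changes by
\begin{equation}\label{eq:lip}
\ll(m/q)^{1/3}L_q(w)\Big(\sum_{p\le w}\frac{\delta_p}p+\sum_{p\mid r}\delta_p\Big).
\end{equation}

\begin{lemma}\label{lem:transfer}
The values of $\|\Psi\|_{2k}$ in the arithmetic case and in the model differ by $O(\Lambda\eps^{1/8})$.
\end{lemma}

\begin{proof}
By Minkowski's inequality it suffices to prove this conditionally on each admissible $m$. If $q/m>w$ it follows from \eqref{eq:trivial}. So assume $q/m\le w$. Then $r\le w$ and $\phi^*(m)\ge q^{9/10}$.

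Write $\E^*$ for the mean over primitive characters $f\pmod m$. For distinct integers $a,b$ coprime to $m$,
\begin{equation}\label{eq:orth}
\big|\E^*f(a)\overline{f(b)}\big|=\frac1{\phi^*(m)}\Big|\sum_{d\mid(m,a-b)}\phi(d)\mu(m/d)\Big|\le\frac{|a-b|}{q^{9/10}}.
\end{equation}
Let $x$ range over the compact group of unimodular completely multiplicative functions on the nonzero $w$-smooth integers coprime to $m$. Let $dx$ be its Haar probability measure, and abbreviate $H(x)=H_{m,x,w}$. With $D_p=\lceil\eps^{-1/4}\sqrt{w/p}\,\rceil$, consider the probability density
\[
K(x)=(1+x(-1))\prod_{p\le w,\ p\nmid m}\ \sum_{|j|<D_p}\Big(1-\frac{|j|}{D_p}\Big)x(p)^j=\sum_{a/b}\widehat K(a/b)\,x(a)\overline{x(b)} .
\]
Put $Q=\prod_{p\le w}p^{D_p}$. Then $\log Q\ll\eps^{-1/4}w\le\eps^{1/4}\log q$, so $Q\le q^{1/20}$. The last sum above runs over at most $2Q$ reduced fractions, each with $|a|,b\le Q$. By \eqref{eq:orth},
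\begin{equation}\label{eq:kernel}
\E^*K(x\bar f)f(n)=\widehat K(n)x(n)+O(q^{-1/2})\qquad(|n|\le q^{1/4}),
\end{equation}
uniformly in $x$. In particular, $\E^*K(x\bar f)=1+O(q^{-1/2})$.

Let $\widetilde H(x)$ be $H(x)$ with each $x(n)$ replaced by $\widehat K(n)x(n)$. We apply \eqref{eq:lip} with $\delta_p=1/D_p$. Here $\sum_{p\le w}\delta_p/p\ll\eps^{1/4}/\log w$, and
\[
(m/q)^{1/3}\sum_{p\mid r}\delta_p\ll r^{-1/3}\sqrt{r/w}\le w^{-1/3}.
\]
Therefore
\begin{equation}\label{eq:smooth}
\|\widetilde H(x)-H(x)\|_\infty\ll\Lambda\eps^{1/8}.
\end{equation}
We can express $\widetilde H$ as an average of $H$ in two ways:
\[
\widetilde H(f)=\int K(x\bar f)H(x)\,dx,\qquad
\widetilde H(x)=\E^*K(x\bar f)H(f)+O\Big(\frac1{\log q}\Big).
\]
The first is immediate. The second follows from \eqref{eq:kernel}, since the terms with $|n|>q^{1/4}$ are negligible by \eqref{eq:rankin} and $K\ge0$. By Jensen's inequality,
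\begin{align*}
\|\widetilde H(f)\|_\infty^{2k}&\le\int K(x\bar f)\|H(x)\|_\infty^{2k}\,dx,\\
\|\E^*K(x\bar f)H(f)\|_\infty^{2k}&\le\big(1+O(q^{-1/2})\big)^{2k-1}\,\E^*K(x\bar f)\|H(f)\|_\infty^{2k}.
\end{align*}
Average the first line over $f$ and the second over $x$. On taking $2k$-th roots and using \eqref{eq:smooth}, we obtain the two required inequalities.
\end{proof}

It remains to restore the primes above $w$, and we treat both cases at once. In the arithmetic case put
\[
\mathsf M=M(\chi)/\sqrt q,\qquad v_N=V_N(\chi)\log N,\qquad\cE=\cE_q .
\]
In the model put $\mathsf M=\|H_{m,f,Y}\|_\infty$, $v_N=V_N(f)\log N$ and $\cE=\emptyset$. By \eqref{eq:conv}, the model satisfies $\|\mathsf M\|_{2k}=C_q(k)^{1/2k}+O(1/\log q)$.

\begin{lemma}\label{lem:reduce}
In both cases, outside $\cE$,
\[
|\mathsf M-\Psi|\ll\Lambda\Big(\eps^{1/8}+\sum_{w\le N<Y}v_N\Big).
\]
\end{lemma}

\begin{proof}
For the model this follows from Lemma \ref{lem:ramare} and \eqref{eq:trivial}. In the arithmetic case, M\"obius inversion gives
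\[
S_\chi(rmt)=\mu(r)\chi^*(r)\sum_{d\mid r}\mu(d)f(d)S_{\chi^*}(mdt).
\]
P\'olya's expansion \cite[(9.19)]{MV07} states that
\begin{equation}\label{eq:polya}
S_{\chi^*}(mt)=\frac{\tau(\chi^*)}{2\pi i}\sum_{1\le|n|\le U}\frac{f(n)}n\big(1-e(-nt)\big)+O\Big(1+\frac{m\log m}U\Big),
\end{equation}
where the Gauss sum has modulus $\sqrt m$. Average this over the integers $Z/2\le U<Z$. The averaged truncation is the de la Vall\'ee Poussin operator, which has norm at most $3$ for $\|\cdot\|_\infty$. It sees only $Z$-smooth frequencies, and by \eqref{eq:rankin} it alters $G_{f,w}$ by $O(1/\log q)$. Hence
\[
|\mathsf M-\Psi|\ll2^{\omega(r)}\sqrt{m/q}\,\|G_{f,Z}-G_{f,w}\|_\infty+1/\log q .
\]
Now apply Lemma \ref{lem:ramare}. The functions $f$ and $\bar\chi$ agree at all primes not dividing $r$. So replacing $V_N(f)$ by $V_N(\chi)$ changes the sum over $N$ by $O(\omega(r)(\log w)/w)$, and the factor $\omega(r)$ is absorbed by $(m/q)^{1/3}$. Finally, the range $Y\le N<Z$ contributes $O(1/\log q)$, because $\chi\notin\cE_q$.
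\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:asymp}]
The inequality $C_q(k)\le C(k)$ is contained in Proposition \ref{prop:extremal}. By Lemma \ref{lem:transfer}, \eqref{eq:asymp} will follow once we show, in both cases, that
\begin{equation}\label{eq:goal}
\|\mathsf M1_{\cE^c}\|_{2k}=\Theta+O(\eps^{1/8}),\qquad\text{where }\Theta=\|\Psi\|_{2k}.
\end{equation}
For integers $j$ with $\log Y\le j\le\log q/\log2Y$, Lemma \ref{lem:V} gives
\begin{equation}\label{eq:vN}
\|v_N\|_{2j}\ll\sqrt{j\sL/N}\qquad(w\le N<Y).
\end{equation}

Suppose first that $\eps\le\sL^{-8}$, and take $j=\lceil k+\log Y\rceil$. Then $\|\sum_N v_N\|_{2k}\ll\sL\sqrt{k/w}\ll\eps^{1/8}$. Also $\|\Psi1_\cE\|_{2k}\ll\sL e^{-1/(8\eps)}\ll\eps$. So \eqref{eq:goal} follows from Lemma \ref{lem:reduce}.

Now suppose that $\eps>\sL^{-8}$, so that $\log k\sim\sL$. Let $W$ be the maximum of $\Psi$ over all admissible $m$ and all values of $X$. We claim that
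\begin{equation}\label{eq:W}
W\asymp\Lambda\sL,\qquad W\le\Theta+O(\Lambda\log(1/\eps)).
\end{equation}
Take $f(-1)=-1$ and $f(p)=1$ for $p\nmid m$. If $q\not\equiv2\pmod4$, then $H_{q,f,w}$ has mean value $L_q(w)/\pi$. Otherwise $H_{q/2,f,w}(1/2)=\sqrt2L_q(w)/\pi$. With \eqref{eq:trivial}, this proves the first claim. It also shows that $W$ is attained at a pair $(m_0,f_0)$ with $q/m_0\ll1$.

In the model, consider the event that $m=m_0$, $f(-1)=f_0(-1)$, and $|f(p)-f_0(p)|\le p/k$ for all $p\le k$. By \eqref{eq:weights} its probability is
\[
\gg\sL^{-1}\prod_{p\le k}\frac p{\pi k}=e^{-O(k/\sL)}.
\]
On this event, \eqref{eq:lip} with $\delta_p=p/k$ for $p\le k$ and $\delta_p=2$ for $p>k$ gives $\Psi\ge W-O(\Lambda\log(1/\eps))$. This proves the second claim for the model, and Lemma \ref{lem:transfer} carries it to the arithmetic case. Since $\log(1/\eps)=o(\sL)$, we also have $\Theta\sim W$.

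Take $j=\lfloor\eps^{-1/4}k/\sL\rfloor$, which is permitted in \eqref{eq:vN} when $c$ is small. Then $\|v_{2^iw}\|_{2j}\ll\eps^{1/8}2^{-i/2}$. So for a large absolute constant $B_1$,
\[
\PP\big(v_{2^iw}>B_1\eps^{1/8}2^{-i/4}\big)\le2^{-(i+1)j/2}\qquad(w\le 2^iw<Y).
\]
Let $I$ be the largest value of $i+1$ for which this event occurs, with $I=0$ if it never does. Then $\PP(I=i)\le2^{-ij/2}$. Since $v_N\ll1$ always, Lemma \ref{lem:reduce} gives $|\mathsf M-\Psi|\ll\Lambda(\eps^{1/8}+I)$ outside $\cE$.

By \eqref{eq:W}, the part of $\cE^c$ where $I\ge1$ contributes to the $2k$-th moment of $\mathsf M$, or of $\Psi$, at most
\[
\Theta^{2k}\sum_{i\ge1}2^{-ij/2}\exp\Big(O\Big(\frac{ik\log(1/\eps)}\sL\Big)\Big)\le\tfrac14\Theta^{2k},
\]
provided $c$ is small. Likewise $\cE$ contributes at most $q^{-1/4}W^{2k}\le\frac14\Theta^{2k}$ to the moment of $\Psi$. On the remaining event, $\mathsf M=\Psi+O(\eps^{1/8})$. As $2^{\pm1/2k}\Theta=\Theta+O(\sL/k)$, we obtain \eqref{eq:goal}.

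Finally, let $k\le\log q/(10\sL)$. By P\'olya--Vinogradov, including the nonprincipal characters of $\cE_q$ changes the left side of \eqref{eq:asymp} by $O(q^{-1/(8k)}\log q)$. This is $O((\log q)^{-1/4})$, which is acceptable.
\end{proof}

\section{The size of the moments and the tail of the distribution}

Let $k\ge2$ be an integer, and put
\[
\sigma_p=\|(1-X(p)/p)^{-1}\|_{2k},\qquad\Sigma_q=\prod_{p\nmid q}\sigma_p=\Big(\sum_{(n,q)=1}\frac{d_k(n)^2}{n^2}\Big)^{1/2k}.
\]
Then
\begin{equation}\label{eq:sigma}
\log\sigma_p=\begin{cases}-\log(1-1/p)+O(\log(2k/p)/k)&\text{if }p\le k,\\ O(k/p^2)&\text{if }p>k.\end{cases}
\end{equation}
For the first line, restrict to the arc $|X(p)-1|\le p/k$. The second follows from $2k\log\sigma_p=\log I_0(2k/p)+O(k/p^2)$, which is \cite[Lemma 3.1]{BG}. Thus $\Sigma_q=L_q(k)\exp(O(1/\log k))$. Granville and Soundararajan \cite{GS06} evaluated the divisor sum for $q=1$, and their result gives
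\begin{equation}\label{eq:GS}
\Sigma_1=e^\gamma(\log k+A+o(1)).
\end{equation}

If $q>1$ and $X(-1)=-1$, then by \eqref{eq:parity} the mean of $\pi H_q(a/\ell)$ over $1\le a<\ell$ is $\frac\ell{\ell-1}\prod_{p\nmid q}(1-X(p)/p)^{-1}$. Hence
\begin{equation}\label{eq:lower}
\pi\|H_q\|\ge2^{-1/2k}\frac\ell{\ell-1}\Sigma_q .
\end{equation}
For upper bounds, let $H$ denote either $H_q$ or, when $3\,\|\,q$, the function
\[
H_{q/3}=\frac1{\sqrt3}\Big(1-2\sum_{j\ge1}T_3^j\Big)H_q .
\]
Let $H^{(y)}$ be the same expression with $G_{X_q,y}$ in place of $H_q=G_{X_q}$.

\begin{lemma}\label{lem:major}
Let $1\le y\le k$, and suppose that $\|H^{(y)}\|_\infty\le W$ for all values of $X$. Then
\[
\|H\|\le\exp\Big(O\Big(\frac{\log^2k}k\Big)\Big)\,W\prod_{p>y,\ p\nmid q}\sigma_p+O(1/k).
\]
\end{lemma}

\begin{proof}
Let $z\in[k^4,2k^4)$ be a power of $2$. By \eqref{eq:conv}, $\|H-H^{(z)}\|\ll1/k$. By \eqref{eq:rankin}, $H^{(z)}$ is within $O(1/k)$ of a trigonometric polynomial with derivative $O(\exp(10\log^2k))$. So its maximum is attained, up to $O(1/k)$, on a fixed set of $\exp(O(\log^2k))$ points. At each point,
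\begin{equation}\label{eq:factor}
H^{(z)}(t)=\sum_n\frac{X(n)}nH^{(y)}(nt),
\end{equation}
where $n\ge1$ runs over products of primes $p\in(y,z]$ with $p\nmid q$. Condition on $X(-1)$ and on all the other $X(p)$, and expand the $2k$-th power. By orthogonality the moment can only increase if each $H^{(y)}(nt)$ is replaced by $W$. Summing over the points proves the lemma.
\end{proof}

We now bound $H^{(y)}$, beginning with $y=1$.

\begin{lemma}\label{lem:point}
We always have $\pi\|H^{(1)}\|_\infty\le2$. Consequently $\pi\|H^{(y)}\|_\infty\le2L_q(y)$.
\end{lemma}

\begin{proof}
The second bound follows from the first, as in \eqref{eq:factor}. The first is clear from \eqref{eq:parity} unless $H=H_{q/3}$ and $X(-1)=-1$. In that case, with $\zeta=X(3)$ and $c_j=\cos(2\pi3^jt)$,
\[
\pi\sqrt3\,H^{(1)}(t)=\frac{1-\zeta}{1-\zeta/3}-R,\qquad R=c_0-2\sum_{j\ge1}(\zeta/3)^jc_j .
\]
The fraction has modulus at most $3/2$. As $3.46<2\sqrt3$, it is enough to show that $|R|\le1.96$.

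This is immediate if $|c_0|\le0.96$ or $|c_1|\le0.94$. Otherwise, shift $t$ by a multiple of $1/2$, which at most changes the sign of $R$, so that $|2\pi t|<0.29$. Then $|c_1|>0.94$ forces $|6\pi t|<0.35$, and so $c_0,c_1,c_2>0$. It follows that
\[
\big|c_0\bar\zeta-\tfrac29c_2\zeta-\tfrac23c_1\big|^2\le\big(\tfrac{11}9\big)^2+\tfrac49+\tfrac43\big|c_0-\tfrac29c_2\big|<1.81^2 .
\]
Hence $|R|\le1.81+\frac19<1.96$.
\end{proof}

For odd $q$ we need more. Let $y\ge10$. With both sums over $y$-smooth $n\ge1$, put
\[
g(t)=\sum_n\frac{\cos2\pi nt}n,\qquad P_q(t)=\sum_{(n,q)=1}\frac{1-\cos2\pi nt}n .
\]
Write $\langle t\rangle$ for the distance from $t$ to the nearest integer. We quote three facts from \cite[Lemma 3.4 and the proof of Corollary 3.5]{BGGK}.
\begin{enumerate}
\item[(G1)] Uniformly in $t$, $g(t)=\sum_{n\le1/\langle t\rangle}1/n+O(1)$, the sum being over $y$-smooth $n$.
\item[(G2)] Uniformly in $t$, $g(t)\ge-\log2-o(1)$ as $y\to\infty$.
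\item[(G3)] Let $\ell$ be a fixed prime, $\ell\nmid a$, and $|t-a/\ell|\le y^{-u}$. As $y,u\to\infty$,
\[
g(t)=-\log|2\sin(\pi a/\ell)|+\frac{\log\ell}{\ell-1}+o(1).
\]
\end{enumerate}

\begin{lemma}\label{lem:det}
Let $q\not\equiv2\pmod4$. If $q>1$, then
\[
\pi\|H^{(y)}\|_\infty\le\frac\ell{\ell-1}L_q(y)+O(E(q)).
\]
If $q\ge1$ is fixed and $y\to\infty$, then
\[
\pi\|H^{(y)}\|_\infty\le\kappa(q)L_1(y)+\beta(q)+o(1).
\]
For fixed $q>1$, the numbers $P_q(a/\ell)-\kappa(q)L_1(y)$ with $1\le a<\ell$ converge as $y\to\infty$, and the largest limit is $\beta(q)$.
\end{lemma}

\begin{proof}
We first prove the two bounds for $\max_tP_q(t)$. For $q=1$ use (G2), so let $q>1$.

Fix $t$, and let $b(n)$ be the least $b\ge1$ with $\langle bt\rangle\le1/n$. By minimality, the corresponding fraction $a/b(n)$ is reduced. If $b(n)\mid d$, then $\langle dt\rangle\le d/n$. Conversely, suppose that $|dt-a'|\le1/n$ for an integer $a'$, and that $n>2d$. Then $b(n)\le d$ and $|ad-a'b(n)|\le2d/n<1$, so $b(n)\mid d$. The conditions $b(n)\mid d$ and $n\le1/\langle dt\rangle$ therefore agree outside a set of $n$ with reciprocal sum $O(\log2d)$. By (G1),
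\[
g(dt)=\sum_{n\ y\text{-smooth},\ b(n)\mid d}\frac1n+O(\log2d).
\]
Let $q'$ be the product of the primes $p\le y$ dividing $q$. Put $\nu(b)=\mu(b)/\phi(b)$ if $b\mid q'$, and $\nu(b)=0$ otherwise. Since $P_q(t)=L_q(y)-\sum_{d\mid q'}\mu(d)g(dt)/d$, we find for integers $s\ge1$ that
\begin{equation}\label{eq:scales}
P_q(st)=\frac{\phi(q')}{q'}\sum_{n\ y\text{-smooth}}\frac1n\Big(1-\nu\Big(\frac{b(n)}{(b(n),s)}\Big)\Big)+O(E(q)\log2s).
\end{equation}
As $-\nu(b)\le1/(\ell-1)$, this gives the first bound for $P_q$.

Now fix $q$, and let $t$ maximize $P_q$. Averaging over the points $a/\ell$ shows that $P_q(t)\ge\frac\ell{\ell-1}L_q(y)$. On the other hand, $-\nu(b)\le1/\ell$ for $b\ne\ell$. So by \eqref{eq:scales}, the smooth $n$ with $b(n)\ne\ell$ have bounded reciprocal sum. For each fixed $u$, the reciprocal sum of the $y$-smooth $n>y^u$ tends to infinity with $y$. Hence $|t-a/\ell|\le y^{-u}$, with $\ell\nmid a$ and $u\to\infty$. Finally,
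\[
P_q(t)\le P_{q_1}(t)=\kappa(q)L_1(y)-\sum_{d\mid q_1}\frac{\mu(d)}dg(dt),
\]
with equality at the points $a/\ell$. So (G3) gives the second bound for $P_q$, and also the last assertion of the lemma.

We pass to $H^{(y)}$. If $X(-1)=1$, use
\[
|\sin x|=\frac4\pi\sum_{j\ge1}\frac{1-\cos2jx}{4j^2-1},
\]
whose coefficients sum to $2/\pi$. For either choice of $H$ this gives $\pi\|H^{(y)}\|_\infty\le\frac4{\pi\sqrt3}\max P_q\le\max P_q$. If $X(-1)=-1$ and $H=H_q$, then $\pi|H^{(y)}|\le P_q$.

There remains $H=H_{q/3}$ with $X(-1)=-1$. If $4\mid q$, Lemma \ref{lem:point} suffices. If $q$ is odd, then $\ell=3$ and
\[
\pi\sqrt3\,|H^{(y)}(t)|\le P_q(t)+2\sum_{j\ge1}3^{-j}P_q(3^jt).
\]
Insert \eqref{eq:scales}. The weight attached to an integer $n$ with $b(n)=b$ is
\[
\big(1-\nu(b)\big)+2\sum_{j\ge1}3^{-j}\big(1-\nu(b/(b,3^j))\big).
\]
If $b$ is not a power of $3$, every bracket is at most $5/4$. If $b=3$, the weight is $3/2$. For the other powers of $3$, the first bracket is at most $1$ and the rest are at most $3/2$. So the weight never exceeds $5/2$. Thus $\pi|H^{(y)}|\le\frac5{2\sqrt3}L_q(y)+O(E(q))$, which suffices because $\frac5{2\sqrt3}<\frac32$.
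\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:size}]
By Proposition \ref{prop:largest} it is enough to estimate the norms $\|H\|$. These increase with $k$, so we may take $k$ to be an integer. (The bound \eqref{eq:lower} also holds for $k=1$.) Lemma \ref{lem:major} with $y=1$ and Lemma \ref{lem:point} give
\[
\pi\|H\|\le2\Sigma_q\exp\big(O(k^{-1}\log^2k)\big).
\]
Together with \eqref{eq:lower}, this proves (a) and (d).

For (b) and (c) we may assume that $k$ is large. Take $y=k/\log^3k$. By \eqref{eq:sigma},
\begin{equation}\label{eq:rough}
\prod_{p>y,\ p\nmid q}\sigma_p=\frac{\Sigma_q}{L_q(y)}\big(1+O(\log^{-3}k)\big)=1+o(1),
\end{equation}
uniformly in $q$. Lemmas \ref{lem:major} and \ref{lem:det}, with \eqref{eq:lower}, show that $\pi N_q=\frac\ell{\ell-1}\Sigma_q+O(E(q))$. Since $\sum_{p\mid q,\,p>k}1/p\le E(q)/\log k$, Mertens' theorem gives
\[
\Sigma_q=e^\gamma\frac{\phi(q)}q\log k+O(E(q)).
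\]
Also $C_q(k)^{1/2k}=N_q(1+O(E(q)/k))$ and $N_q\ll\log k$. This proves (b).

For fixed $q=h$, the same lemmas and \eqref{eq:sigma} give
\[
\pi N_h\le\kappa(h)\Sigma_1+\beta(h)+o(1).
\]
In view of \eqref{eq:GS}, it remains to prove the reverse inequality.

Let $h>1$, and let $a$ attain the maximum in $\beta(h)$. Let $z\asymp k\log^3k$ be a power of $2$, so that $\|H_h-G_{X_h,z}\|=o(1)$ by \eqref{eq:conv}. Consider the event that $X(-1)=-1$ and $|X(p)-1|\le1/k$ for all $p\le y$. Its probability is $e^{-O(y)}$, and on it $\pi G_{X_h,y}=P_h+o(1)$ uniformly. In \eqref{eq:factor}, the integers $n>1$ have reciprocal sum $o(1)$, and they satisfy $P_h(na/\ell)=P_h(a/\ell)+O_h(1)$. So on this event,
\[
\pi G_{X_h,z}(a/\ell)=P_h(a/\ell)\prod_{y<p\le z}(1-X(p)/p)^{-1}+o(1).
\]
The product is independent of the event. Therefore, by \eqref{eq:sigma}, \eqref{eq:rough} and Lemma \ref{lem:det},
\[
\pi\|H_h\|\ge e^{-O(y/k)}P_h(a/\ell)\prod_{y<p\le z}\sigma_p-o(1)=\kappa(h)\Sigma_1+\beta(h)+o(1).
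\]
For $h=1$, use $C(k)\ge C_\ell(k)$, and note that $\kappa(\ell)=1$ and $\beta(\ell)\to\log2$ as the prime $\ell$ tends to infinity.
\end{proof}

We can now identify the best constant.

\begin{proof}[Proof of Theorem \ref{thm:main}]
For fixed $k$, Theorem \ref{thm:asymp} gives $\cM_q(k)=C_q(k)+o(1)$. The conditions $\phi^*(q)/\phi(q)\to1$ and $\phi(q)/q\to1$ are both equivalent to $\sum_{p\mid q}1/p\to0$. So Proposition \ref{prop:extremal} gives the value of the upper limit and the description of the extremal sequences. The expansion of $C(k)$ is Theorem \ref{thm:size}(c) with $h=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tail}]
We use the usual G\"artner--Ellis argument. Let $q=hp$, $\tau=\tau_h$ and $J=J_h(\alpha)$, and put
\[
\xi(\chi)=\tau\log\frac{M(\chi)}{\alpha\sqrt q}.
\]
Since $J=o(\log q)$, the set $\cE_q$ is negligible. For fixed $s\ge1$ take $k=se^{\tau-A-1}=o(\log q)$. By Theorem \ref{thm:size}(c) and Proposition \ref{prop:extremal}, the right side of \eqref{eq:asymp} is $\alpha(1+(\log s-1+o(1))/\tau)$. Hence
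\begin{equation}\label{eq:laplace}
\frac1{\phi(q)}\sum_{\chi\notin\cE_q}e^{sJ\xi(\chi)}=\exp\big(J(s\log s-s+o(1))\big).
\end{equation}
Taking $s=1$ bounds the proportion of characters with $\xi>0$ by $e^{-(1+o(1))J}$. Because $C_q(k)\le C(k)$, this upper bound holds with $h=1$ for arbitrary $q$.

For the lower bound fix $s>1$. By \eqref{eq:laplace} at $1$, the characters with $\xi\le0$ contribute at most $e^{J(-1+o(1))}$ to \eqref{eq:laplace}. By \eqref{eq:laplace} at $s^2$, those with $\xi\ge2\log s$ contribute at most $e^{J(2s\log s-s^2+o(1))}$. Both $-1$ and $2s\log s-s^2$ are less than $s\log s-s$. So the proportion of characters with $0<\xi<2\log s$ is at least $e^{-J(s\log s+s+o(1))}$. Let $s\to1$.

The statement about $F$ follows from the general upper bound and the case $h=1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:QRH}]
We first check, by the method of \cite{MV77}, that the hypothesis gives $M(\chi)\ll\sqrt q\log\log q$. Since $M(\chi)\le2^{\omega(r)}M(\chi^*)$, we may assume that $\chi$ is primitive and $q$ is large. Put $R=(\log q)^3$ and $y=(\log q)^{200}$. By \eqref{eq:polya}, it suffices to show that the blocks
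\[
\sum_{N<n\le2N}\frac{\chi(n)e(nt)}n\qquad(y\le N\le q)
\]
have total size $O(\log\log q)$. For each block choose a reduced fraction $a/b$ with $b\le N/R$ and $|t-a/b|\le R/(bN)$.

If $b\ge R$, then \cite[Corollary 1]{MV77} gives
\[
\sum_{n\le x}\chi(n)e(nt)\ll\frac x{\log x}+\frac{x(\log R)^{3/2}}{\sqrt R}\qquad(N\le x\le2N).
\]
Such a block is $O(1/\log N)$, which is acceptable.

In the blocks with $b<R$, the $y$-smooth $n$ contribute $O(\log y)$ in total. Write every other $n$ as $dp$, where $p>y$ is its largest prime factor, and expand $e(dpa/b)$ in the characters $\psi(p)$ modulo $b$. Each $\chi\psi$ is nonprincipal, so the hypothesis and the explicit formula give $\sum_{p\le x}\chi\psi(p)\ll x^{7/8}\log^2(qx)$. By partial summation, the sum over $p$ is $\ll R^2y^{-1/8}(\log q)^2/d$. Its total over $d$ and $N$ is $O(1)$.

Now let $q$ be any large modulus. By Theorem \ref{thm:asymp} we may assume that $k>\log q/(10\sL)$. The bound $\cM_q(k)^{1/2k}\ll\sL\ll\log2k$ is then immediate. The nonprincipal characters in $\cE_q$ contribute at most $q^{-1/4}O(\sL)^{2k}$ to $\cM_q(k)$. Theorem \ref{thm:size} gives $C(k)^{1/2k}\gg\sL$ and $C_q(k)^{1/2k}\gg\sL\phi(q)/q$. So for small $c$, this contribution is at most $C(k)$ in the first range of the corollary, and at most $C_q(k)$ in the last. Including it costs a factor $2^{1/2k}$, which is absorbed by the error term.
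\end{proof}

\section{Concluding remarks}

Bober and Goldmakher asked whether the lower limit defining $F(\alpha)$ is a limit, and expected that it is not. Theorem \ref{thm:tail} with $h=1$ and $h=4$ confirms this for all large $\alpha$. The theorem also shows how the small prime factors of the modulus act. The least one only shifts the tail, while each further prime $p$ rescales it by $1-1/p$.

Two things are left open. First, for $q\equiv2\pmod4$, where there are no primitive characters, Theorems \ref{thm:asymp} and \ref{thm:size}(a) apply, but we have not evaluated the leading coefficient of $C_q(k)^{1/2k}$ as $k\to\infty$.

Second, one would like the bound $\cM_q(k)^{1/2k}\le(1+o(1))C(k)^{1/2k}$ with no restriction on $k$. At $k=\lambda\log q$ it would give
\[
M(\chi)\le\big(e^{1/(2\lambda)}+o(1)\big)\frac{e^\gamma}\pi\sqrt q\log\log q
\]
for every nonprincipal character. For $\lambda>1/(2\log2)$ this improves the bound that Granville and Soundararajan \cite{GS07} obtained under the generalized Riemann hypothesis, and as $\lambda\to\infty$ it becomes their conjecture for odd characters. So, apart from the value of $c$, the range in Corollary \ref{cor:QRH} cannot be extended without progress on that conjecture.

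\end{document}
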